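\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\QD}{\mathcal{Q}_D}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
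\newcommand{\hP}{\widehat{\Psi}}

\begin{document}

\title[Completed generating functions in all weights]{Completed generating functions of locally harmonic Maass forms in all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $k\geq 4$, Bringmann, Kane, and Zwegers completed a generating function of locally harmonic Maass forms of weight $2-2k$ and level one to a real analytic function which is modular in two variables. We extend their theorem to every integer $k$, every level, and every totally real field. For negative $k$ we obtain a modular completion, of negative half-integral weight, of the generating function of Mono's local cusp forms. For $k=0$ and $k=1$ a correction term appears. Over $\Q$ we compute this term and prove that it cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction and statement of results}
\noindent
Let $\QD$ be the set of non-zero integral binary quadratic forms $Q=[a,b,c]$ of discriminant $D$. For $\tau=x+iy$ and $z=u+iv$ in $\H$, put $Q_\tau:=(a|\tau|^2+bx+c)/y$ and $q:=e^{2\pi iz}$. Fix a function $\phi$ of $Q$ which is periodic modulo some positive integer, and let $\Gamma$ be its stabilizer in $\SL_2(\Z)$. Congruence conditions and genus characters are examples. For $k\in\Z$ and $D>0$ we consider
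\begin{equation}\label{eqn:F}
\cF_D(\tau):=\sum_{Q\in\QD}\phi(Q)\sgn(Q_\tau)Q(\tau,1)^{k-1}B_k\left(\frac{Dy^2}{|Q(\tau,1)|^2}\right),
\qquad
\Psi(\tau,z):=\sum_{D>0}\cF_D(\tau)q^D.
\end{equation}
Here $\sgn(0):=0$, and $B_k:=1$ for $k\leq0$, while for $k\geq1$
$$
B_k(s):=\frac{1}{\beta_k}\int_0^s t^{k-\frac32}(1-t)^{-\frac12}dt,
\qquad \beta_k:=\int_0^1 t^{k-\frac32}(1-t)^{-\frac12}dt.
$$
The functions $\cF_D$ have weight $2-2k$ and jump along the geodesics $Q_\tau=0$. For $k\geq2$ they are the locally harmonic Maass forms of Bringmann, Kane, and Kohnen \cite{BKK}, whose weight zero counterparts are due to H\"ovel \cite{Hoevel}. For $k\leq 0$ they were introduced by Mono \cite{Mono}. When $k<0$ they are locally holomorphic and are called \emph{local cusp forms}; Bringmann and Mono \cite{BM} related them to functions of Knopp and Parson.

Bringmann, Kane, and Zwegers \cite[Theorem 1.1]{BKZ} proved, for $\phi=1$ and even $k\geq4$, that $\Psi$ has a real analytic completion of weight $k+\frac12$ in $z$ and weight $2-2k$ in $\tau$. They also report an analogue for $k=0$ due to Bruinier, Funke, and Imamo\u{g}lu, based on \cite{BIF}. Ehlen and Sankaran \cite{ES} later constructed such completions in general as preimages under the lowering operator on $\H$; see also \cite{FH}. For $k\geq1$ their construction applies to the theta lifts of \cite{Hoevel,BKV,CF}. Bringmann, Ehlen, and Schwagenscheidt \cite{BES} used it in level one to obtain smooth preimages of the Siegel, Kudla--Millson, Millson, and Shintani theta functions, including small weights and twists. In particular, they completed the generating function of the meromorphic forms $\sum_Q\chi(Q)Q(\tau,1)^{-\ell}$, in which no sign occurs. To our knowledge, the series \eqref{eqn:F} has not been treated for $k<0$, nor over fields other than $\Q$. In this paper we handle all weights, levels, and totally real fields by one argument.

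To define the completion, let $m:=\max(0,-k)$ and $\erf(s):=\frac{2}{\sqrt\pi}\int_0^se^{-t^2}dt$, and set
$$
\eta_k(T,X):=\frac{1}{(2m)!}\int_T^\infty\left(s^2+X\right)^m\erf^{(2m+1)}(s)\,ds.
$$
With $\Gamma(s;w)$ the incomplete gamma function, let $A_k(X):=\Gamma(\frac12-k;|X|)/\Gamma(\frac12-k)$ if $k\leq0$ and $X\leq0$, and let $A_k(X):=0$ otherwise. We define $\Psi^*(\tau,z):=\sum_{D\in\Z}\cG_D(v;\tau)q^D$, where
\begin{equation}\label{eqn:G}
\cG_D(v;\tau):=\sum_{Q\in\QD}\phi(Q)\sgn(Q_\tau)Q(\tau,1)^{k-1}\Big(A_k(4\pi Dv)-\eta_k\left(2\sqrt{\pi v}\,|Q_\tau|,4\pi Dv\right)\Big).
\end{equation}
At a zero of $Q(\tau,1)$ the summand is extended by continuity (see Lemma \ref{lem:kernel}). For $k\in\{0,1\}$ the sums over $Q$ in \eqref{eqn:F} and \eqref{eqn:G} need not converge absolutely, and we use Hecke's trick. After inserting the factor $(1+Q_\tau^2)^{-\eps/2}$, each sum turns out to have the form $c_{-1}\eps^{-1}+c_0+o(1)$ as $\eps\to0^+$, and we assign it the value $c_0$. One has $c_{-1}=0$ unless $k=0$ and $D$ is a square.

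These two weights also require a correction term $\cC$; we put $\cC:=0$ for all other $k$. For $k=1$, let $\phi^\natural$ be the average of the $\SL_2(\Z)$-translates of $\phi$, and set
$$
\cC:=-\frac{3}{2\pi^2\sqrt v}\sum_{c\geq1}\frac{\phi^\natural([0,0,c])-\phi^\natural([0,0,-c])}{c}
-\frac{3}{\sqrt\pi}\sum_{D<0}H_\phi(D)\,\Gamma\left(-\tfrac12;4\pi|D|v\right)q^D.
$$
Here $H_\phi(D):=\sum_{Q\in\QD/\SL_2(\Z)}\sgn(a)\phi^\natural(Q)/\omega_Q$, where $\omega_Q$ is the order of the stabilizer of $Q$ in $\operatorname{PSL}_2(\Z)$. For $k=0$, set
$$
\cC:=\sum_{b\in\Z}\alpha_b(v)E_b(\tau)q^{b^2},\qquad
\alpha_b(v):=2\int_0^\infty\left(\frac{\erf(2\sqrt{\pi v}\,t)}{t^2+b^2}-\frac{1}{t^2+1}\right)t\,dt.
$$
Here $E_b$ is the combination of Hecke's non-holomorphic weight $2$ Eisenstein series for $\Gamma$ such that, for every $\gamma\in\SL_2(\Z)$, the limit of $E_b|_2\gamma$ at $i\infty$ is the mean value of $c\mapsto\phi([0,b,c]\circ\gamma^{-1})$. Finally, let
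$$
\hP:=\Psi+\Psi^*-\cC.
$$

\begin{theorem}\label{thm:main}
Let $k$ be any integer and $\phi$ any periodic function. The $q$-series $\Psi$, $\Psi^*$, and $\cC$ converge absolutely, and $\hP$ is real analytic on $\H\times\H$. It is modular of weight $2-2k$ for $\Gamma$ in $\tau$, and of weight $k+\frac12$ for a congruence subgroup in $z$. If $\phi=1$ and $k$ is even, then this subgroup may be taken to be $\Gamma_0(4)$, and $\hP$ lies in Kohnen's plus space.
\end{theorem}

\begin{remarks}
(1) For $\phi=1$ and even $k\geq4$, the function $\hP$ is the one in \cite{BKZ}.

(2) For $k<0$ the terms involving $A_k$ have no counterpart in \cite{BKZ}. They contribute a holomorphic Eisenstein series for $D=0$, and the meromorphic forms of Bengoechea \cite{Bengoechea} for $D<0$. The terms involving $\eta_k$ cancel the poles of these forms as well as the jumps of the $\cF_D$.
\end{remarks}

We next relate $\hP$ to a theta function. Writing $T:=2\sqrt{\pi v}\,Q_\tau$ and $X:=4\pi Dv$, put
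\begin{equation}\label{eqn:psi}
\psi_k:=Q(\tau,1)^{k-1}\cdot
\begin{cases}
\frac{4}{\sqrt\pi}\,T\left(T^2+X-k\right)e^{-T^2}&\text{if }k\geq1,\\[3pt]
-\frac{1}{(2m)!}\left(T^2+X\right)^{m+1}\erf^{(2m+2)}(T)&\text{if }k\leq0,
\end{cases}
\end{equation}
and $\Theta(\tau,z):=\sum_{D\in\Z}\sum_{Q\in\QD}\phi(Q)\psi_k\,q^D$. Let $\Delta_{\kappa,\tau}:=-4y^{2-\kappa}\partial_\tau y^\kappa\partial_{\overline\tau}$ be the weight $\kappa$ Laplacian.

\begin{theorem}\label{thm:ops}
\leavevmode
\begin{enumerate}
\item If $k\neq0$, then $\Delta_{2-2k,\tau}\hP=4\Delta_{k+\frac12,z}\hP=\Theta$.
\item If $k<0$ (resp.\ $k=1$), then $\hP(\cdot,z)$ is the only square-integrable preimage of $\Theta(\cdot,z)$ under $\Delta_{2-2k,\tau}$ which is orthogonal to the holomorphic cusp forms (resp.\ to the constants).
\item If $k\in\{0,1\}$, then $\Psi+\Psi^*$ is modular of weight $k+\frac12$ in $z$ for some subgroup of finite index if and only if $\cC=0$. One has $\cC\neq0$ for $k=0$ and $\phi=1$, and for $k=1$ and $\phi$ the genus character $\chi_{-4}$.
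\end{enumerate}
\end{theorem}

We deduce Theorem \ref{thm:main} from a statement about Shimura curves and, more generally, quaternionic and Hilbert modular varieties. Let $F$ be a totally real field of degree $d$; a subscript $j$ refers to its $j$-th real place. Let $(V,\disc)$ be a ternary quadratic space over $F$ of signature $(2,1)$ for $j\leq r$ and $(3,0)$ for $j>r$, where $r\geq1$. Every ternary space which is not totally definite has this shape after scaling and reordering the places. For $j\leq r$ we identify $V_j$ with the space of real binary quadratic forms.

Let $\phi:V\to\C$ be supported on a lattice and periodic modulo a sublattice, and let $\Gamma\subset\operatorname{Spin}(V)$ be a congruence subgroup which fixes $\phi$. It acts on $\H^r$. Let $k\in\Z^r\times\N^{d-r}$. Let $P(Q)$ be the vector formed by an orthonormal basis of the polynomials on $\prod_{j>r}V_j$ which are harmonic and homogeneous of degree $k_j-1$ on each $V_j$. Thus $P(\gamma Q)=\varrho(\gamma)P(Q)$ with $\varrho$ unitary, and $P=1$ if $r=d$.

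The summands of \eqref{eqn:F} and \eqref{eqn:G} combine to $\phi(Q)Q(\tau,1)^{k-1}h_{k,D,v}(Q_\tau)$, where
\begin{equation}\label{eqn:h}
h_{k,D,v}(t):=\sgn(t)\left(\mathbf 1_{D>0}\,B_k\Big(\frac{D}{t^2+D}\Big)+A_k(4\pi Dv)-\eta_k\left(2\sqrt{\pi v}\,|t|,4\pi Dv\right)\right).
\end{equation}
For $D\in F$, $\tau\in\H^r$, $z\in\H^d$, and $\eps>0$, we accordingly set $q^D:=e^{2\pi i\sum_jD_jz_j}$ and
$$
S_D^\eps:=\sum_{\substack{Q\in V\setminus\{0\}\\ \disc(Q)=D}}\phi(Q)P(Q)\prod_{j\leq r}Q_j(\tau_j,1)^{k_j-1}h_{k_j,D_j,v_j}(t_j)\left(1+t_j^2\right)^{-\frac{\eps_j}{2}}.
$$
Here $t_j:=(Q_j)_{\tau_j}$, and $\eps_j:=\eps$ if $k_j\in\{0,1\}$, while $\eps_j:=0$ otherwise. There are two exceptional cases.
\begin{enumerate}
\item[(I)] If $k=\mathbf 1:=(1,\dots,1)$, let $C_D^\eps$ be the mean value of $S_D^\eps$ over $\Gamma\backslash\H^r$.
\item[(II)] If $V$ is isotropic, $\min_jk_j=0$, and no $k_j$ equals $1$, let $C_D^\eps$ be the Eisenstein series (in the space $\cE$ of Section \ref{sec:laplace}) for which $S_D^\eps-C_D^\eps$ is square-integrable.
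\end{enumerate}
In all other cases let $C_D^\eps:=0$.

\begin{theorem}\label{thm:general}
For all $F$, $V$, $\phi$, and $k$ as above, the limits in
$$
\hP(\tau,z):=\sum_{D\in F}\lim_{\eps\to0^+}\left(S_D^\eps-C_D^\eps\right)q^D
$$
exist, and the series converges absolutely to a real analytic function on $\H^r\times\H^d$. In $\tau$ it is modular of weight $(2-2k_j)_{j\leq r}$ for $\Gamma$ and $\varrho$. In $z$ it transforms like a Hilbert modular form of weight $(k_j+\frac12)_{j\leq d}$ for a congruence subgroup.
\end{theorem}

\begin{remark}
For totally positive $D$, the analogue of $\cF_D$ is obtained by keeping only the term $B_k$ of \eqref{eqn:h} in each factor. This part has a limit of its own if $r=1$ or if all $\eps_j$ vanish. In the remaining cases we prove convergence only for the full coefficient.
\end{remark}

The proof in \cite{BKZ} rests on holomorphic projection in $z$, which is not available in negative weight. We invert the Laplacians in $\tau$ instead, an operation which preserves modularity in $z$. To identify the result with $\hP$ when some $k_j\in\{0,1\}$, we adapt Selberg's method \cite{Selberg} of continuing Poincar\'e series by means of the resolvent.

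Section \ref{sec:theta} treats the theta function $\Theta$, and Section \ref{sec:laplace} contains the spectral theory that we need. In Section \ref{sec:converge} we show that the singularities cancel and estimate the sums over $Q$. The three theorems are proved in Section \ref{sec:modularity}.

\section{Indefinite theta functions}\label{sec:theta}

We first work at one indefinite place. For a real form $Q=[a,b,c]$ of discriminant $D$, abbreviate $w:=Q(\tau,1)$, $t:=Q_\tau$, and $\rho:=t^2+D$. Under the simultaneous action of $\SL_2(\R)$ on $Q$ and $\tau$, the function $t$ is invariant and $w$ has weight $-2$. The identities $|w|^2=y^2\rho$ and $2iy^2\partial_{\overline\tau}t=w$ give
\begin{equation}\label{eqn:Delta}
\Delta_{2-2k,\tau}\left(w^{k-1}h(t)\right)=-w^{k-1}\rho^{1-k}\left(\rho^kh'(t)\right)'.
\end{equation}
We also use the positive definite form
\begin{equation}\label{eqn:majorant}
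2t^2+D=2a^2y^2+(2ax+b)^2+2y^{-2}Q(x,1)^2.
\end{equation}

In the coordinates $x_1+ix_2:=2\sqrt\pi\,w/y$ and $x_3:=2\sqrt\pi\,t$ we have $4\pi D=x_1^2+x_2^2-x_3^2$, and Vign\'eras' operator is
$$
\mathcal V:=x_1\partial_1+x_2\partial_2+x_3\partial_3-\tfrac12\left(\partial_1^2+\partial_2^2-\partial_3^2\right).
$$
The following is the classical transformation law of theta series. See \cite[Section 1]{Shintani} and \cite{Vigneras} for $F=\Q$, and \cite{Weil,Shimura} in general.

\begin{theorem}\label{thm:theta}
For $j\leq r$, let $g_j$ be the product of $e^{-x_3^2}$ and a polynomial on $V_j$, and suppose that $\mathcal Vg_j=(k_j-1)g_j$. Then
$$
\sum_{Q\in V}\phi(Q)P(Q)\prod_{j\leq r}v_j^{\frac{1-k_j}{2}}g_j\left(\sqrt{v_j}\,Q_j\right)q^{\disc(Q)}
$$
is modular of weight $(k_j+\frac12)_j$ for a congruence subgroup which does not depend on $\tau$ or on the $g_j$. For integral binary quadratic forms, $\phi=1$, and even $k$, one may take $\Gamma_0(4)$.
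\end{theorem}

In the setting of Theorem \ref{thm:general} we define
$$
\Theta(\tau,z):=\sum_{Q\neq0}\phi(Q)P(Q)\prod_{j\leq r}\psi_{k_j}\cdot q^{\disc(Q)},
$$
where $\psi_{k_j}$ is evaluated at $Q_j$, $\tau_j$, and $v_j$. We write $\Delta_j:=\Delta_{2-2k_j,\tau_j}$ and $\Delta_j':=\Delta_{k_j+\frac12,z_j}$.

\begin{lemma}\label{lem:Theta}
The function $\Theta$ has the transformation properties stated for $\hP$ in Theorems \ref{thm:main} and \ref{thm:general}. Moreover, $\Delta_j\Theta=4\Delta_j'\Theta$ for $j\leq r$.
\end{lemma}

\begin{proof}
Modularity in $\tau$ follows by rearranging the sum. Put $\zeta:=x_1+ix_2$. Up to a factor depending only on $y$, we have $\psi_k=v^{\frac{1-k}{2}}g(\sqrt v\,Q)$, where
$$
g=\zeta^{k-1}\left(|\zeta|^2-k\right)\erf''(x_3)\quad(k\geq1),
\qquad
g=\overline\zeta^{\,m+1}\erf^{(2m+2)}(x_3)\quad(k\leq0).
$$
The functions $\zeta^{k-1}(|\zeta|^2-k)$, $\overline\zeta^{\,m+1}$, and $\erf^{(\ell)}(x_3)$ have eigenvalues $k+1$, $m+1$, and $-\ell$ under $\mathcal V$. Hence $\mathcal Vg=(k-1)g$ in both cases. Since $g(0)=0$, Theorem \ref{thm:theta} gives modularity in $z$.

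The last claim is a case of Shintani's identity between Casimir operators, which we check directly. On a function $w^{k-1}G(T,X)q^D$, the operators $\Delta_{2-2k,\tau}$, $4\Delta_{k+\frac12,z}$, and $\mathcal V-k+1$ (the last taken at $v=1$ and without the factor $q^D$) act on $G$ by
\begin{gather*}
-(T^2+X)\partial_T^2-2kT\partial_T,\qquad
-\vartheta^2+(2X-2k+1)\vartheta,\\
\tfrac12\partial_T^2+T\partial_T-2T\partial_T\partial_X-2X\partial_X^2+(2X-2k-1)\partial_X,
\end{gather*}
respectively, where $\vartheta:=T\partial_T+2X\partial_X$. The second operator minus the first is $2X$ times the third, and the third annihilates the functions in \eqref{eqn:psi}.
\end{proof}

\section{Inverting the Laplace operator}\label{sec:laplace}

If $\Phi$ is modular of weight $(2-2k_j)_j$ for $\Gamma$ and $\varrho$, then $|\Phi|_*:=|\Phi|\prod_{j\leq r}y_j^{1-k_j}$ is invariant. Let $\cL$ be the Hilbert space of such $\Phi$ with $|\Phi|_*\in L^2(\Gamma\backslash\H^r)$. The operators $\Delta_j$, with domains $\{\Phi\in\cL:\Delta_j\Phi\in\cL\}$, are commuting non-negative self-adjoint operators. Let $\cL^0$ be the orthogonal complement of the sum of their kernels. When the quotient is compact, we regard all automorphic forms as cusp forms.

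\begin{lemma}\label{lem:gap}
\leavevmode
\begin{enumerate}
\item If $k_j\geq1$, then $\ker\Delta_j=0$ unless $k=\mathbf1$, in which case it consists of the constants. If $k_j\leq0$, then $\ker\Delta_j$ is the closed span of rapidly decreasing cusp forms which are holomorphic in $\tau_j$.
\item For $\lambda\geq0$, the operators $(\Delta_j+\lambda)^{-1}$ are bounded on $\cL^0$ and depend continuously on $\lambda$ in the operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\cL$ to finitely many copies of $L^2(\Gamma\backslash G)$, where $G:=\prod_jG_j=\SL_2(\R)^r\times\operatorname{SU}(2)^{d-r}$. The kernel of $\Delta_j$ consists of lowest weight vectors for $G_j$ of weight $2-2k_j$. By unitarity there are none of negative weight. Those of weight zero are $G_j$-invariant, and hence constant because $\Gamma G_j$ is dense in $G$; this forces $k=\mathbf 1$. Those of positive weight generate discrete series. These occur neither in the continuous spectrum nor in the residual spectrum, which consists of the constants (see \cite{GJ}). This proves (1).

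On an irreducible unitary representation of $G_j$ with parameter $s$, the operator $\Delta_j$ acts by $s(1-s)+k_j(k_j-1)$. For the trivial representation and the discrete series this is an integer. For the other representations $s(1-s)>0$. The strong spectral gap for congruence subgroups states that the positive values of $s(1-s)$ occurring in $L^2(\Gamma\backslash G)$ are bounded away from $0$; see \cite{Clozel} and the introduction of \cite{KS}. Thus the spectrum of $\Delta_j$ on $\cL^0$ has a positive lower bound, which gives (2).
\end{proof}

If $V$ is anisotropic, then $\Gamma\backslash\H^r$ is compact. Suppose now that $V$ is isotropic, so that $r=d$. A cusp $\mathfrak a$ is represented by an isotropic line. Choose coordinates $a,b,c$ on $V$ in which this line is $a=b=0$ and $\disc$ is a multiple of $b^2-4ac$. After moving $\tau$ by a fixed element of $\SL_2(\R)^d$, we have $Q_j=[a_j,b_j,c_j]$ up to non-zero constant factors, which we suppress. The quotient is covered by finitely many \emph{Siegel sets}, on which $x$ is bounded and
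$$
y_j\asymp Y^{1/d}\gg1,\qquad Y:=y_1\cdots y_d.
$$
On such a set $Y^{1/4}$ is square-integrable, while $Y$ is not.

If $k\neq\mathbf1$, then the Eisenstein series at $\mathfrak a$ with seed $\prod_jy_j^{s+k_j-1}$ is holomorphic at $s=1$, since a residue would be constant on $G$. Its value $E_{\mathfrak a}$ there is real analytic and orthogonal to cusp forms. By its Fourier expansion, $|E_{\mathfrak a}-\prod_jy_j^{k_j}|_*$ is bounded at $\mathfrak a$ and $|E_{\mathfrak a}|_*$ is bounded at the other cusps.

We let $\cE$ be the span of the $E_{\mathfrak a}$ if $V$ is isotropic and $k\neq\mathbf1$, the space of constants if $k=\mathbf1$, and $0$ otherwise. In every case
\begin{equation}\label{eqn:eigen}
\Delta_jE=k_j(k_j-1)E\qquad(E\in\cE).
\end{equation}
The sum $\cL^0\oplus\cE$ is direct, and we denote the projection onto $\cE$ by $\Pi$.

\section{Convergence and singularities}\label{sec:converge}

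We again begin at one place, with $k\in\Z$, $D\in\R$, and $v>0$ fixed and $\Delta:=\Delta_{2-2k,\tau}$. For $Q\neq0$, the variable $t$ ranges over $\R$ if $D>0$, over $\R\setminus\{0\}$ if $D=0$, and over $|t|\geq\sqrt{|D|}$ if $D<0$. Put $n:=|k-1|$ and
$$
W:=w^n\quad(k\geq1),\qquad W:=\left(\overline w/y^2\right)^n=w^{k-1}\rho^n\quad(k\leq0).
$$
Then $W$ is smooth in $\tau$ and $|W|_*=\rho^{n/2}$. Let $\cA_\mu$ be the space of kernels $p(Q,\tau)=Wf(t)$, where $f$ is odd and smooth on the range of $t$, including its endpoints, and all of the seminorms
$$
\sup_t\left(t^2+|D|\right)^{\frac{n+i}{2}}(1+|t|)^\mu\left|f^{(i)}(t)\right|\qquad(i\geq0)
$$
are finite. In particular $|p|_*\ll(1+|t|)^{-\mu}$. By \eqref{eqn:Delta},
\begin{equation}\label{eqn:DeltaW}
\Delta(Wf)=-W\left(\rho f''+(2n+2)tf'+(n+1-k)f\right),
\end{equation}
so $\Delta$ acts continuously on $\cA_\mu$. The next lemma shows that the singularities cancel.

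\begin{lemma}\label{lem:kernel}
The kernel $p_k:=w^{k-1}h_{k,D,v}(t)$ lies in $\cA_\mu$ for $\mu=\max(k,1-k)$, and $\Delta p_k=\psi_k$.
\end{lemma}

\begin{proof}
Write $h:=h_{k,D,v}$ and $p_k=Wf$. For $t\neq0$ we have
\begin{equation}\label{eqn:h'}
h'(t)=\frac{2\sqrt{\pi v}}{(2m)!}\left(T^2+X\right)^m\erf^{(2m+1)}(T)-\mathbf 1_{k\geq1,\,D>0}\,\frac{2D^{k-\frac12}}{\beta_k\,\rho^k}.
\end{equation}
Inserting this in \eqref{eqn:Delta} gives $\Delta p_k=\psi_k$ wherever $t\rho\neq0$.

The integrand defining $\eta_k$ is even, and $2m$ integrations by parts over $\R$ give $\eta_k(0,X)=1$. Hence for $D>0$ the function $h$ is continuous at $0$, and so it is smooth by \eqref{eqn:h'}.

Now let $k\leq0$ and $D\leq0$. We claim that
\begin{equation}\label{eqn:eta}
\eta_k\left(\xi,-\xi^2\right)=A_k\left(-\xi^2\right)\qquad(\xi\geq0).
\end{equation}
For $\operatorname{Re}(s)>0$, changing the order of integration and integrating by parts $2m$ times shows that
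$$
\int_0^\infty\eta_k\left(\xi,-\xi^2\right)\xi^{2s-1}d\xi
=\frac{m!\,\Gamma(s)}{2\,(2m)!\,\Gamma(s+m+1)}\cdot\frac{\Gamma(2s+2m+1)}{\Gamma(2s+1)}\cdot\frac{\Gamma(s+\frac12)}{\sqrt\pi}.
$$
By the duplication formula this equals $\Gamma(s+m+\frac12)/(2s\,\Gamma(m+\frac12))$, which is the corresponding integral for the right-hand side of \eqref{eqn:eta}. The claim follows by Mellin inversion. For $D<0$, \eqref{eqn:h'} and \eqref{eqn:eta} show that $h$ vanishes to order at least $m+1=n$ at $t=\pm\sqrt{|D|}$, so $f=h/\rho^n$ is smooth there. For $D=0$ they show that $tf(t)$ is entire. This gives the required bounds near $t=0$, as $n\geq1$. For $k\geq1$ and $D\leq0$ we have $f=\erf(T)-\sgn(t)$, and these local bounds are clear.

Finally, for large $t$ the function $f$ is $t^{-n-\mu}$ times a convergent power series in $t^{-2}$, plus a function which decays rapidly with all of its derivatives.
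\end{proof}

For $k\in\{0,1\}$ we have $\mu=1$, which is not enough for absolute convergence. In this case the kernel $p_k^\eps:=(1+t^2)^{-\eps/2}p_k$ lies in $\cA_{1+\eps}$.

\begin{lemma}\label{lem:selberg}
If $k\in\{0,1\}$, then $(\Delta+\eps+\eps^2)p_k^\eps\to\psi_k$ in $\cA_2$ as $\eps\to0^+$.
\end{lemma}

\begin{proof}
On bounded ranges of $t$ this is clear. For large $t$, the last paragraph of the previous proof gives
$$
p_k^\eps=C\,Wt^{-n-1-\eps}+Wt^{-\eps}f_\eps(t),
$$
where $C$ is constant and $Wf_\eps\to Wf_0$ in the seminorms of $\cA_3$. Since $(t^{-\eps}-1)/t\to0$ uniformly for $t\geq1$, multiplication by $t^{-\eps}$ turns a convergent family in $\cA_3$ into a convergent family in $\cA_2$. This settles the second term. It also settles the first, because \eqref{eqn:DeltaW} yields
$$
\left(\Delta+\eps+\eps^2\right)\left(Wt^{-n-1-\eps}\right)=-D(n+1+\eps)(n+2+\eps)\,Wt^{-n-3-\eps}
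$$
for $(k,n)=(1,0)$ and $(k,n)=(0,1)$.
\end{proof}

We return to the global setting and fix $D\in F$ and $\mu>1$. For a tuple $p=(p^{(j)})_{j\leq r}$, where $p^{(j)}$ lies in the space $\cA_\mu$ attached to $(k_j,D_j)$, put
$$
S_D(p):=\sum_{Q\neq0,\ \disc(Q)=D}\phi(Q)P(Q)\prod_{j\leq r}p^{(j)}(Q_j,\tau_j).
$$
We write $\Delta_jp$ for the tuple obtained by applying $\Delta$ to the $j$-th entry. All implied constants below depend on $p$ only through a product of finite sums of seminorms of the $p^{(j)}$.

\begin{lemma}\label{lem:converge}
The series $S_D(p)$ converges absolutely and locally uniformly to a smooth modular function of $\tau$, and $\Delta_jS_D(p)=S_D(\Delta_jp)$.
\end{lemma}

\begin{proof}
We use the following divisor bound. Let $K$ be a quadratic extension of $F$ or $F\times F$, and let $\delta>0$. In a fixed lattice of $K$, the number of elements of given relative norm $\nu\neq0$ whose conjugates are bounded by $M\geq1$ is $O(M^\delta)$, uniformly in $\nu$. Indeed, we may assume that the lattice is integral. Then $(\nu)$ has $O(M^{\delta/2})$ ideal divisors, and by Dirichlet's unit theorem each has $O(\log^{2d}(2M))$ generators of the required size.

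For $M_j\geq1$ and $M:=\prod_jM_j$, we count the $Q$ in the sum with $|t_j|\leq M_j$ for all $j\leq r$. For $\tau$ in a compact set, \eqref{eqn:majorant} gives $Q_j\ll M_j$, while $Q_j$ is bounded for $j>r$. Diagonalize $\disc$ over $F$. The last coordinate of $Q$ takes $O(M)$ values, and each of them leaves a norm equation for the other two coordinates. For at most two values the prescribed norm is $0$, and then there are $O(M)$ solutions. The count is therefore $O(M^{1+\delta})$. Taking $\delta<\mu-1$ and summing over dyadic $M_j$ proves convergence. Powers of the $\Delta_j$ may thus be applied termwise in the sense of distributions, and smoothness follows from elliptic regularity.
\end{proof}

For a kernel $p\in\cA_\mu$ at one place and $b^2=D$, put $g_b(t):=p([0,b,t],i)$ and $I_b(p):=\int_\R g_b(t)dt$. Then $p([0,b,c],\tau)=y^{k-1}g_b((bx+c)/y)$, and so $\int_\R p([0,b,c],\tau)dc=y^kI_b(p)$. Applying $\Delta$ gives
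\begin{equation}\label{eqn:I}
I_b(\Delta p)=k(k-1)I_b(p).
\end{equation}
If $k=1$, then $g_b$ is odd and $I_b(p)=0$.

\begin{lemma}\label{lem:cusp}
On a Siegel set at a cusp $\mathfrak a$, the sum of the sizes $|\cdot|_*$ of the terms of $S_D(p)$ with $a\neq0$ is $O(Y^{1/4})$. For the terms with $a=0$ it is $O(Y)$, and these terms add up to
$$
\prod_jy_j^{k_j-1}\cdot\Bigg(Y\sum_{b\in F,\ b^2=D}\phi_{\mathfrak a}(b)\prod_jI_{b_j}\big(p^{(j)}\big)+O\big(Y^{1/4}\big)\Bigg).
$$
Here $\phi_{\mathfrak a}(b)$ is the mean value of $c\mapsto\phi([0,b,c])$ per unit volume of $\R^d$.
\end{lemma}

\begin{proof}
If $|t_j|\leq M_j$, then \eqref{eqn:majorant} gives $a_j,b_j\ll M_j$ and $c_j\ll M_jy_j$. Suppose that $a\neq0$. There are $O(M)$ values of $b$. If $b^2\neq D$, then the divisor bound leaves $O((MY)^\delta)$ pairs $(a,c)$. If $b^2=D$, then $c=0$ and there are $O(M)$ values of $a$. Dyadic summation proves the first claim.

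If $a=0$, then $b^2=D$, and we must study $\sum_c\phi([0,b,c])\prod_jg_{b_j}((b_jx_j+c_j)/y_j)$. The bound $O(Y)$ follows by counting lattice points in boxes. For $b\neq0$, the $g_{b_j}$ are smooth and all of their derivatives are $O((1+|t|)^{-\mu})$. Poisson summation then gives the main term with an error $O(1)$.

For $b=0$ we omit $c=0$, and we only know that $t^ig_0^{(i)}(t)\ll(1+|t|)^{-\mu}$. Apply a smooth dyadic partition of unity on $\R\setminus\{0\}$ in each variable. The piece indexed by $\nu\in\Z^d$ is
$$
\prod_j\min\left(1,2^{-\mu\nu_j}\right)\cdot\sum_c\phi([0,0,c])\,G_\nu\left(\frac{c_1}{M_1},\dots,\frac{c_d}{M_d}\right),\qquad M_j:=2^{\nu_j}y_j,
$$
where the $G_\nu$ have uniformly bounded derivatives of each order and are supported in $\frac12\leq|t_j|\leq2$. We claim that the inner sum is $M\phi_{\mathfrak a}(0)\int G_\nu+O(\min(1,M))$. If $M$ is small, then the sum is empty, because the norm of $c$ is bounded below. Otherwise we multiply $c$ by a unit which preserves $\phi([0,0,\cdot\,])$. Such units have finite index, so we can arrange that $M_j\asymp M^{1/d}$, and Poisson summation proves the claim. Since $\min(1,M)\leq M^{1/4}=Y^{1/4}\prod_j2^{\nu_j/4}$, the errors add up to $O(Y^{1/4})$.
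\end{proof}

\begin{proposition}\label{prop:S}
The map $p\mapsto S_D(p)$ is a continuous multilinear map with values in $\cL^0\oplus\cE$, and $\Delta_j\Pi S_D(p)=\Pi S_D(\Delta_jp)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:converge} and \ref{lem:cusp}, subtracting
\begin{equation}\label{eqn:Pi}
\sum_{\mathfrak a}E_{\mathfrak a}\sum_{b^2=D}\phi_{\mathfrak a}(b)\prod_jI_{b_j}\big(p^{(j)}\big)
\end{equation}
from $S_D(p)$ leaves an element of $\cL$ which depends continuously on $p$. Nothing needs to be subtracted if $V$ is anisotropic or $k=\mathbf1$. If $k=\mathbf1$, then $\cL=\cL^0\oplus\cE$, and both sides of the asserted identity vanish since $\Delta_j$ is self-adjoint. If $k\neq\mathbf1$, then by \eqref{eqn:eigen} and \eqref{eqn:I} it suffices to show that the remainder lies in $\cL^0$. By Lemma \ref{lem:gap} (1), we must check that $S_D(p)$ is orthogonal to every rapidly decreasing cusp form $\Phi$ which is holomorphic in a variable $\tau_j$ with $k_j\leq0$. By Lemma \ref{lem:cusp}, the inner product converges even if we take absolute values termwise.

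If $D=0$, then each term of $S_D(p)$ is invariant under the unipotent group fixing $Q$. Unfolding leads to the constant terms of $\Phi$, which vanish.

If $D\neq0$, write $p^{(j)}=Wf$ and put $U(t):=-\int_{|t|}^\infty f(s)ds$. Since $f$ is odd, $U$ is smooth and $U'=f$. The kernel $\widetilde p:=(\overline w/y^2)^{n-1}U(t)$ has weight $2n-2$ and satisfies $y^{n-1}|\widetilde p|\ll(1+|t|)^{-\mu}$. The raising operator $R:=2iy^{2-2n}\partial_\tau y^{2n-2}$ sends it to $-p^{(j)}$. Hence $S_D(p)=-R\widetilde S$ in the variable $\tau_j$, where $\widetilde S$ is the series with $\widetilde p$ in place of $p^{(j)}$. The absolute bounds in Lemmas \ref{lem:converge} and \ref{lem:cusp} used only the size of the kernels, so $\widetilde S$ has moderate growth. By Stokes' theorem we may move $R$ to $\Phi$, where it becomes a lowering operator and gives $0$.
\end{proof}

\section{Modularity and the resolvent}\label{sec:modularity}

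Let $\mathcal R:=\prod_{j\leq r}\Delta_j^{-1}$, which is a bounded operator on $\cL^0$ by Lemma \ref{lem:gap}. We first construct a modular function and then identify its Fourier coefficients.

\begin{proposition}\label{prop:analytic}
We have $\Theta(\cdot,z)\in\cL^0\oplus\cE$. The functions $\Pi\Theta$ and $\Xi:=\mathcal R(1-\Pi)\Theta$ are real analytic on $\H^r\times\H^d$, transform like $\Theta$ in both variables, and are annihilated by $\Delta_j-4\Delta_j'$ for $j\leq r$.
\end{proposition}

\begin{proof}
Let $u$ and $v$ vary in a small complex neighborhood of a real point. In the normalization $|\cdot|_*$, the terms of $\Theta$ are uniformly bounded by a Gaussian in the forms \eqref{eqn:majorant} for $j\leq r$ and in $\disc$ for $j>r$. On a Siegel set, the terms with $a\neq0$ therefore have a bounded sum. Poisson summation in $c$ shows that the terms with $a=0$ add up to $\prod_jy_j^{k_j-1}(Y\theta_{\mathfrak a}(u,v)+O(1))$, where $\theta_{\mathfrak a}$ is holomorphic and vanishes if $k=\mathbf1$. Thus $\Theta-\sum_{\mathfrak a}\theta_{\mathfrak a}E_{\mathfrak a}$ is uniformly bounded and holomorphic in $(u,v)$. It follows that $z\mapsto\Theta(\cdot,z)$ is real analytic with values in $\cL+\cE$.

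Its Fourier expansion is $\sum_DS_D(\psi)q^D$, where $\psi:=(\psi_{k_j})_j$. By Proposition \ref{prop:S}, the values of $\Theta$ lie in the closed subspace $\cL^0\oplus\cE$, and $\Pi\Delta_j\Theta=\Delta_j\Pi\Theta$. The operators $\Pi$ and $\mathcal R$ are bounded and act only on $\tau$. Hence the transformation laws and the differential equations follow from Lemma \ref{lem:Theta}. Also $\Pi\Theta$ is real analytic, because $\cE$ is finite-dimensional.

To treat $\Xi$, consider the elliptic operator $\mathcal P:=\sum_{j\leq r}\Delta_j+\sum_{j\leq d}\Delta_j'$. The differential equations give
$$
\mathcal P^\ell\,\Xi=\Big(5\sum_{j\leq r}\Delta_j'+\sum_{j>r}\Delta_j'\Big)^\ell\,\Xi\qquad(\ell\geq0).
$$
The right-hand side involves only derivatives in $z$, and $z\mapsto\Xi(\cdot,z)\in\cL^0$ is real analytic. By Cauchy's estimates, the $L^2$-norm of $\mathcal P^\ell\Xi$ on a compact set is at most $C^{\ell+1}(2\ell)!$ for some $C$. In particular $\Xi$ is smooth. By the theorem of Kotake and Narasimhan \cite{KN}, such bounds for a second order elliptic operator with analytic coefficients imply that $\Xi$ is real analytic.
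\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:kernel} we have $S_D^\eps=S_D(p^\eps)$, where the entries of $p^\eps$ lie in $\cA_\mu$ for some $\mu>1$. Let $\psi^\eps$ be the tuple obtained by applying $\Delta+\lambda_j$ to the $j$-th entry for every $j$, where $\lambda_j:=\eps_j+\eps_j^2$. Proposition \ref{prop:S} gives
$$
(1-\Pi)S_D^\eps=\prod_{j\leq r}(\Delta_j+\lambda_j)^{-1}\,(1-\Pi)S_D(\psi^\eps).
$$
By Lemmas \ref{lem:kernel} and \ref{lem:selberg}, $\psi^\eps\to\psi$ in $\cA_2$. Lemma \ref{lem:gap} (2) and Proposition \ref{prop:S} now imply that
\begin{equation}\label{eqn:limit}
\lim_{\eps\to0^+}(1-\Pi)S_D^\eps=\mathcal R(1-\Pi)S_D(\psi)
\end{equation}
in $\cL^0$. The same argument works after applying any monomial in the $\Delta_j$, so by elliptic estimates the convergence is locally uniform. The right-hand side of \eqref{eqn:limit} is the coefficient of $q^D$ in $\Xi$.

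In cases (I) and (II) we have $C_D^\eps=\Pi S_D^\eps$, and hence $\hP=\Xi$. The same conclusion holds if $\cE=0$. Otherwise $V$ is isotropic, $k\neq\mathbf1$, and $\Pi S_D^\eps$ is given by \eqref{eqn:Pi}. Three possibilities remain.

If some $k_j=1$, then \eqref{eqn:Pi} vanishes, and so $\hP=\Xi$.

If some $k_j=-m<0$, then by \eqref{eqn:I} the number $I_b(p_{k_j})$ is a multiple of
$$
\int_\R(t-ib)^{m+1}\erf^{(2m+2)}\left(2\sqrt{\pi v}\,t\right)dt.
$$
This vanishes after $m+2\leq2m+1$ integrations by parts. Again $\hP=\Xi$, and also $\Pi\Theta=0$.

If all $k_j\geq2$, then $S_D^\eps$ does not depend on $\eps$. Proposition \ref{prop:S} and \eqref{eqn:eigen} give
\begin{equation}\label{eqn:large}
\hP=\Xi+\prod_j\frac{1}{k_j(k_j-1)}\cdot\Pi\Theta.
\end{equation}

In each case the theorem follows from Proposition \ref{prop:analytic}, because the Fourier series of a smooth periodic function converges absolutely.
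\end{proof}

We now specialize to $F=\Q$ and compute the correction terms.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $k=0$. For $D=b^2$ we have $h_{0,D,v}(t)=\erf(T)$, and so
$$
I_b(p_0^\eps)=2\int_0^\infty\frac{t\erf(2\sqrt{\pi v}\,t)}{t^2+b^2}\left(1+t^2\right)^{-\frac\eps2}dt=\frac2\eps+\alpha_b(v)+o(1).
$$
By \eqref{eqn:Pi}, $C_D^\eps=\sum_{b^2=D}(2/\eps+\alpha_b(v)+o(1))E_b$. Its constant term is the coefficient of $q^D$ in $\cC$.

Suppose that $k=1$. We show that the mean value $C_D^\eps$ tends to the coefficient of $q^D$ in $\cC$. By averaging, we may assume that $\phi=\phi^\natural$ and $\Gamma=\SL_2(\Z)$, which has covolume $\frac\pi3$.

Let $D>0$. Replace the term indexed by $Q$ by $0$ on the horoballs of height $Y_0>1$ at the rational roots of $Q$, if there are any. In the standard fundamental domain this deletes the terms with $a=0$ when $y>Y_0$. By Lemma \ref{lem:cusp}, the integral changes by $o(1)$ as $Y_0\to\infty$, and the modified series may be unfolded. The reflection in the geodesic $Q_\tau=0$ commutes with the stabilizer of $Q$, preserves the deleted horoballs, and changes the sign of $Q_\tau$. Hence each unfolded integral vanishes, and $C_D^\eps=0$.

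For $D\leq0$ we have $p_1=-\sgn(t)\erfc(|T|)$, where $\erfc:=1-\erf$. Thus $p_1^\eps\to p_1$ in $\cA_2$, and we may put $\eps=0$. If $D<0$, then $|Q_\tau|/\sqrt{|D|}$ is the hyperbolic cosine of the distance from $\tau$ to the root of $Q$. Unfolding gives the mean value
$$
-\frac3\pi H_\phi(D)\cdot2\pi\int_1^\infty\erfc\big(\sqrt{|X|}\,s\big)ds=-\frac{3}{\sqrt\pi}H_\phi(D)\,\Gamma\left(-\tfrac12;|X|\right).
$$
If $D=0$, put $e_c:=\phi([0,0,c])-\phi([0,0,-c])$. The mean value is
$$
-\frac3\pi\int_0^\infty\sum_{c\geq1}e_c\erfc\left(\frac{2\sqrt{\pi v}\,c}{y}\right)\frac{dy}{y^2}=-\frac{3}{2\pi^2\sqrt v}\sum_{c\geq1}\frac{e_c}{c}.
$$
Indeed, the $e_c$ have bounded partial sums, so the partial sums of the inner series are $O(\erfc(2\sqrt{\pi v}/y))$. This justifies both the unfolding and the termwise integration.

Now let $k$ be arbitrary. For $D>0$ we have $|w|\geq y$ and $\eta_k(|T|,X)\ll(1+T^2+X)^{2m}e^{-T^2}$. By \eqref{eqn:majorant}, the double series $\sum_{D>0}\cG_Dq^D$ therefore converges absolutely. So does $\cC$, since $H_\phi(D)$ and $\alpha_b(v)$ grow at most polynomially and $E_b$ is periodic in $b$. Together with Theorem \ref{thm:general}, the above calculations show that $\cF_D$ and $\cG_D$ are well defined, that $\Psi$ and $\Psi^*$ converge absolutely, and that the two definitions of $\hP$ agree. The function $\hP$ transforms like $\Theta$, and the plus space condition holds because $D\equiv0,1\pmod4$.
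\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ops}]
For $k<0$ we saw that $\hP=\Xi$ and $\Pi\Theta=0$. This also holds for $k=1$, since then $\Pi S_D(\psi)=\lim_{\eps\to0^+}(\eps+\eps^2)C_D^\eps=0$. Parts (1) and (2) now follow from Proposition \ref{prop:analytic}, \eqref{eqn:large}, and Lemma \ref{lem:gap} (1).

For (3), by Theorem \ref{thm:main} it is enough to show that $\cC$ vanishes if it is modular in $z$. Fix $\tau$, and put $J:=\cC$ if $k=1$ and $J:=\xi_{1/2}\,\cC$ if $k=0$, where $\xi_\kappa:=2iv^\kappa\overline{\partial_{\overline z}}$. Differentiation gives
$$
v^{\frac12}\alpha_b'(v)e^{-4\pi b^2v}=4\int_0^\infty\frac{t^2e^{-4\pi v(t^2+b^2)}}{t^2+b^2}dt=\frac12\int_v^\infty s^{-\frac32}e^{-4\pi b^2s}ds.
$$
In both cases $J$ is therefore modular of weight $\frac32$ and has the shape
$$
J(z)=\sum_{\ell\geq0}c_\ell\,q^{-\ell}\int_v^\infty s^{-\frac32}e^{-4\pi\ell s}ds=\int_0^\infty\frac{g(-\overline z+2is)}{(v+s)^{3/2}}\,ds,\qquad g:=\sum_{\ell\geq0}c_\ell q^\ell.
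$$
The $c_\ell$ grow at most polynomially, and they all vanish only if $\cC(\tau,\cdot)=0$. Since $\xi_{3/2}J=-\sum_\ell\overline{c_\ell}q^\ell$ is a holomorphic modular form of weight $\frac12$, we have $g(z)\ll1+v^{-1/2}$.

By analytic continuation, the transformation law of $J$ persists when $\overline z$ is replaced by an independent variable $z'$ in the lower half-plane and $v$ by $(z-z')/(2i)$. Apply it to a matrix $\gamma$ with $x_0:=\gamma\infty\neq\infty$, and let $z'\to-i\infty$. Then $J(z,z')\to0$ and $\gamma z'\to x_0$, so dominated convergence gives
$$
\int_0^\infty g(-x_0+2is)(\zeta+s)^{-\frac32}ds=0\qquad(\operatorname{Re}(\zeta)>0).
$$
Write $(\zeta+s)^{-3/2}=\Gamma(\frac32)^{-1}\int_0^\infty t^{1/2}e^{-(\zeta+s)t}dt$ and use the injectivity of the Laplace transform twice. This shows that $g$ vanishes on a vertical line, and hence identically.

Finally, for $\phi=1$ every $E_b$ equals $E_2-\frac{3}{\pi y}\neq0$, where $E_2$ is the quasimodular Eisenstein series, and for $\phi=\chi_{-4}$ we have $H_\phi(-4)=1$.
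\end{proof}

\end{document}
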